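\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Cc}{\mathcal{C}_0^\infty}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\supp}{\mathsf{supp}\,}
\renewcommand{\Re}{\mathsf{Re}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dx}{\,\mathrm{d}}

\begin{document}

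\title[Magnetic Sobolev constants: a short proof]{A short proof of the semiclassical\\ asymptotics of magnetic Sobolev constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the estimates of Fournais and Raymond for the optimal magnetic Sobolev constants of a bounded planar domain with Dirichlet conditions. It rests on the triangle inequality in $\sL^{p/2}$ and on an explicit change of variables, and it uses no minimizer of the model problems. We also recover the exponential localization in $\sL^\infty$-norm. The remainders in the lower bounds and the rate of decay are improved.
\end{abstract}
\maketitle

\section{Preliminaries and main results}

Let $\Omega\subset\R^2$ be a bounded open set, $p\in[2,+\infty)$ and $h>0$. Let $\A=(A_1,A_2)$ be a smooth vector potential on $\overline\Omega$; we fix a smooth extension to $\R^2$. With $\|\cdot\|_q$ denoting the $\sL^q$-norm, we set
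\[
\cQ_{h,\A}(\psi)=\int|(-ih\nabla+\A)\psi|^2\dx\x,\qquad
\cR_{h,\A}(\psi)=\frac{\cQ_{h,\A}(\psi)}{\|\psi\|_p^2}.
\]
The subject of this paper is the behavior, as $h\to0$, of the optimal Sobolev constant
\begin{equation}\label{inf}
\lambda(\Omega,\A,p,h)=\inf_{\psi\in\sH^1_0(\Omega),\ \psi\neq0}\cR_{h,\A}(\psi),
\end{equation}
and of its normalized minimizers, which are the solutions in $\sH^1_0(\Omega)$ of
\begin{equation}\label{NLS}
(-ih\nabla+\A)^2\psi=\lambda(\Omega,\A,p,h)|\psi|^{p-2}\psi,\qquad\|\psi\|_p=1.
\end{equation}
The magnetic field is $\B=\partial_1A_2-\partial_2A_1$. By complex conjugation, \eqref{inf} is the same for $\A$ and $-\A$, so the overall sign of $\B$ plays no role. We write $D(\z,r)$ for open discs.

\subsection{Motivation and earlier work}
Esteban and Lions \cite{EL} proved by concentration-compactness that minimizers exist in the whole space when the field is constant. Di Cosmo and Van Schaftingen \cite{DV} found the leading term in the semiclassical limit, without a rate. Fournais and Raymond \cite{FR} obtained explicit remainders and the exponential localization of the minimizers, and they also treated fields vanishing along a curve. Their method is presented again in \cite{Ray}. In \cite{FLRV} it is extended to Robin conditions in any dimension, with a relative error $h^{1/6}$ in the lower bound.

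That method has two costly steps. The upper bounds use a minimizer of a model problem on $\R^2$, whose existence requires concentration-compactness and whose decay requires Persson's theorem and Agmon estimates. The lower bounds use a partition of unity with two scales, translated according to the function so that the overlaps carry little $\sL^p$-mass.

We remove both steps. For \emph{every} quadratic partition of unity, the triangle inequality in $\sL^{p/2}$ gives $\|\psi\|_p^2\leq\sum_\ell\|\chi_\ell\psi\|_p^2$. Hence any function may be replaced by one with small support and almost as small a quotient. On a small disc, a change of variables close to the identity turns the field \emph{exactly} into the model field. Going from $\Omega$ to the model gives the lower bound, and going from the model to $\Omega$ gives the upper bound.

The ingredients are classical; our contribution is to combine them in this problem. This use of the triangle inequality is borrowed from the proof of Aubin's Sobolev inequality on compact manifolds \cite{Aubin}, as given in \cite[Section 2]{LP}. The changes of variables are explicit versions of the normal forms of Darboux and Martinet \cite{Mar}; for the first one in magnetic spectral theory, see \cite{HK}. When $p=2$, localizing to small cells is standard \cite{FH}, and Shen \cite{Shen} obtains remainders by tiling the model problem as well. For the decay of the minimizers we use Agmon's weights \cite{Agmon}, as in \cite{FR}, and Kato's inequality \cite{Kato}.

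\subsection{Results}
The leading terms are given by the following constants.

\begin{definition}
For $k\in\{0,1\}$, let $\A^{[k]}(\x)=\big(0,\frac{x_1^{k+1}}{k+1}\big)$. We denote by $\lambda^{[k]}(p)$ the infimum of $\cR_{1,\A^{[k]}}(\psi)$ over the non-zero $\psi\in\sL^2(\R^2)$ such that $(-i\nabla+\A^{[k]})\psi\in\sL^2(\R^2)$.
\end{definition}

The first statement is the main theorem of \cite{FR}, where the lower bound has $h^{1/8}$ in place of $h^{1/3}$.

\begin{theorem}\label{theo1}
Let $p\geq2$. Suppose that $\B>0$ on $\overline\Omega$ and that $b_0=\min_{\overline\Omega}\B$ is reached at a point of $\Omega$. There are $C,h_0>0$ such that, for $0<h<h_0$,
\[
(1-Ch^{\frac13})\lambda^{[0]}(p)\,b_0^{\frac2p}h^{2-\frac2p}\leq\lambda(\Omega,\A,p,h)\leq(1+Ch^{\frac12})\lambda^{[0]}(p)\,b_0^{\frac2p}h^{2-\frac2p}.
\]
The lower bound also holds when $b_0$ is reached only on $\partial\Omega$.
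\end{theorem}

The localization of the minimizers is a consequence of these two bounds.

\begin{theorem}\label{loc}
Under the assumptions of Theorem \ref{theo1}, with $b_0$ reached in $\Omega$, let $d$ be the distance to $\{\x\in\overline\Omega:\B(\x)=b_0\}$. For every $\eps>0$ there are $c,C,h_0>0$ such that, for $0<h<h_0$, every solution of \eqref{NLS} satisfies
\[
\|\psi\|_{\sL^\infty(\Omega\cap\{d\geq2\eps\})}\leq Ce^{-ch^{-1/2}}\|\psi\|_{\sL^\infty(\Omega)}.
\]
\end{theorem}

The same method applies to fields that vanish along a curve.

\begin{theorem}\label{theo2}
Let $p\geq2$. Suppose that $\Gamma=\{\x\in\overline\Omega:\B(\x)=0\}$ is a smooth simple closed curve contained in $\Omega$, and that $\gamma_0=\min_\Gamma|\nabla\B|>0$. There are $C,h_0>0$ such that, for $0<h<h_0$,
\[
(1-Ch^{\frac29})\lambda^{[1]}(p)\,\gamma_0^{\frac4{3p}}h^{2-\frac4{3p}}\leq\lambda(\Omega,\A,p,h)\leq(1+Ch^{\frac13})\lambda^{[1]}(p)\,\gamma_0^{\frac4{3p}}h^{2-\frac4{3p}}.
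\]
\end{theorem}

\begin{remark}
Theorems \ref{loc} and \ref{theo2} contain the other two theorems of \cite{FR}. Those are stated for $p>2$, with $h^{-\rho}$, $\rho<\frac12$, in place of $h^{-1/2}$, and with $h^{1/33}$ in place of $h^{2/9}$. The existence of minimizers for the models with vanishing field, also shown in \cite{FR}, is neither used nor reproved here.
\end{remark}

\subsection{Organization of the paper}
Section \ref{Models} contains the two lemmas on which the proofs rest. The upper bounds are proved in Section \ref{Upper}, the lower bounds and the localization in Section \ref{Lower}. The whole proof of Theorem \ref{theo1} consists of Sections \ref{Models}, \ref{up0} and \ref{low0}. The letters $c,C$ denote positive constants that are independent of $h$ and of the functions considered. In Sections \ref{Upper} and \ref{Lower}, $h$ is small.

\section{Reduction to the models}\label{Models}

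\subsection{Standard facts}
Write $P=(P_1,P_2)=-ih\nabla+\A$ and let $\psi$ belong to $\Cc(\R^2)$ or to $\sH^1_0(\Omega)$. Since $[P_1,P_2]=-ih\B$,
\begin{equation}\label{comm}
h\int\B|\psi|^2\dx\x\leq2\|P_1\psi\|_2\|P_2\psi\|_2\leq\cQ_{h,\A}(\psi).
\end{equation}
For a real Lipschitz function $w$, the rule $P(w\psi)=wP\psi-ih\psi\nabla w$ gives the IMS formula
\begin{equation}\label{IMS}
\cQ_{h,\A}(w\psi)=\Re\langle P\psi,P(w^2\psi)\rangle+h^2\|\psi\nabla w\|_2^2.
\end{equation}
We also use the diamagnetic inequality $h|\nabla|\psi||\leq|P\psi|$, the density of $\Cc(\R^2)$ in $\{\psi\in\sL^2:P\psi\in\sL^2\}$ (see \cite[Theorems 7.21 and 7.22]{LL}), and the embeddings $\sH^1(\R^2)\subset\sL^q(\R^2)$ for $2\leq q<\infty$. They allow us to take all infima over \emph{test functions}, by which we mean non-zero smooth functions with compact support. Together with \eqref{comm}, they show that $\lambda^{[0]}(p)>0$.

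Finally, for $b>0$, a dilation of ratio $(h/b)^{1/(k+2)}$ gives
\begin{equation}\label{scaling}
\Lambda_k(b):=\inf_{v\in\Cc(\R^2),\ v\neq0}\cR_{h,b\A^{[k]}}(v)=\lambda^{[k]}(p)\,h^2\,(b/h)^{\frac4{(k+2)p}}.
\end{equation}
The leading terms in Theorems \ref{theo1} and \ref{theo2} are $\Lambda_0(b_0)$ and $\Lambda_1(\gamma_0)$.

\subsection{Shrinking the support}

\begin{lemma}\label{shrink}
There is an absolute constant $K$ with the following property. For every smooth $\A$, all $h,r>0$, $p\geq2$ and every test function $\psi$, there is a test function $\varphi$ whose support is contained in $\supp\psi$ and has diameter less than $r$, and such that
\[
\cR_{h,\A}(\varphi)\,\|\psi\|_p^2\leq\cQ_{h,\A}(\psi)+Kh^2r^{-2}\|\psi\|_2^2.
\]
\end{lemma}

\begin{proof}
Fix a real $\chi\in\Cc((-1,1)^2)$ with $\sum_{\ell\in\Z^2}\chi(\cdot-\ell)^2=1$, and let $\chi_\ell(\x)=\chi(3\x/r-\ell)$. The supports have diameter less than $r$, and $\sum_\ell|\nabla\chi_\ell|^2\leq Kr^{-2}$. By the triangle inequality in $\sL^{p/2}$,
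\[
\|\psi\|_p^2=\Big\|\sum_\ell|\chi_\ell\psi|^2\Big\|_{p/2}\leq\sum_\ell\|\chi_\ell\psi\|_p^2.
\]
Among the finitely many non-zero $\chi_\ell\psi$, let $\varphi$ be one with the smallest quotient. Then $\cR_{h,\A}(\varphi)\|\psi\|_p^2\leq\sum_\ell\cQ_{h,\A}(\chi_\ell\psi)$, and we conclude by summing \eqref{IMS} over $w=\chi_\ell$.
\end{proof}

\subsection{Straightening the field}
Let $\A'$ be a second potential, with field $\B'$ and $P'=-ih\nabla+\A'$. Let $\Phi$ be an orientation-preserving diffeomorphism of a disc $D$ onto an open set, such that
\begin{equation}\label{pullback}
\B=(\B'\circ\Phi)\det d\Phi\quad\text{on }D.
\end{equation}
The right side is the curl of $d\Phi^{\mathsf T}(\A'\circ\Phi)$, so this potential equals $\A+\nabla\theta$ for some smooth real $\theta$. The map $Tv=e^{i\theta/h}\,v\circ\Phi$ is a bijection from $\Cc(\Phi(D))$ to $\Cc(D)$, and the chain rule gives $PTv=e^{i\theta/h}d\Phi^{\mathsf T}\big((P'v)\circ\Phi\big)$. Therefore
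\begin{equation}\label{change}
\cQ_{h,\A}(Tv)=\int GP'v\cdot\overline{P'v}\dx\y,\qquad\|Tv\|_p^p=\int J|v|^p\dx\y,
\end{equation}
where $G\circ\Phi=d\Phi\,d\Phi^{\mathsf T}/\det d\Phi$ and $J\circ\Phi=1/\det d\Phi$. In particular, if $\|d\Phi-\Id\|\leq\delta\leq\frac12$ on $\supp Tv$, then, with an absolute constant $C$,
\begin{equation}\label{compare}
(1+C\delta)^{-1}\cR_{h,\A'}(v)\leq\cR_{h,\A}(Tv)\leq(1+C\delta)\cR_{h,\A'}(v).
\end{equation}

\begin{lemma}\label{straight}
Let $\A$ be any smooth potential, $\z\in\R^2$ and $r>0$. Suppose that $b=|\B(\z)|>0$ and that $\delta=\frac rb\sup_{D(\z,r)}|\nabla\B|\leq\frac14$. Then, for every test function $v$ whose support has diameter less than $r/2$,
\[
(1+C\delta)^{-1}\Lambda_0(b)\leq\lambda(D(\z,r),\A,p,h)\leq(1+C\delta)\cR_{h,b\A^{[0]}}(v),
\]
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
We may assume that $\z=0$ and $\B(0)=b$. Pick $\y\in\supp v$ and define, on $D(0,r)$,
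\[
\Phi(\x)=\y+\Big(\frac1b\int_0^{x_1}\B(s,x_2)\dx s,\ x_2\Big).
\]
Then $\det d\Phi=\B/b$, which is \eqref{pullback} for $\A'=b\A^{[0]}$. The second row of $d\Phi-\Id$ is zero. The entries of the first row, $\B/b-1$ and $\frac1b\int_0^{x_1}\partial_2\B\dx s$, are at most $\delta$ in modulus. In particular $\partial_1\Phi_1\geq\frac34$ along each horizontal chord. Hence $\Phi$ is a diffeomorphism, and its image contains $D(\y,\frac34r)\supset\supp v$. Now apply \eqref{compare}, with $2\delta$ in place of $\delta$, to all test functions on the image for the lower bound, and to $v$ for the upper bound.
\end{proof}

\section{Upper bounds}\label{Upper}

\subsection{Non-vanishing magnetic field}\label{up0}
Let $r=h^{1/4}$ and $\A'=b_0\A^{[0]}$. Choose a test function $\psi$ with $\cR_{h,\A'}(\psi)\leq(1+h)\Lambda_0(b_0)$. By \eqref{comm}, $b_0h\|\psi\|_2^2\leq\cQ_{h,\A'}(\psi)$. So Lemma \ref{shrink} provides a test function $v$, with support of diameter less than $r/2$, such that
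\[
\cR_{h,\A'}(v)\leq(1+Chr^{-2})(1+h)\Lambda_0(b_0).
\]
Let $\x_0\in\Omega$ satisfy $\B(\x_0)=b_0$. Then $D(\x_0,r)\subset\Omega$ and $\nabla\B(\x_0)=0$, so Lemma \ref{straight} applies at $\x_0$ with $\delta\leq Cr^2$. Thus
\[
\lambda(\Omega,\A,p,h)\leq(1+Cr^2)\cR_{h,\A'}(v)\leq(1+Ch^{\frac12})\Lambda_0(b_0),
\]
which is the upper bound of Theorem \ref{theo1}.

\subsection{Vanishing magnetic field}\label{up1}
We now make the assumptions of Theorem \ref{theo2}. We first check that the model constant is positive; for $p=2$ this is well known \cite{Mont}.

\begin{lemma}\label{positive}
We have $\lambda^{[1]}(p)>0$ for all $p\geq2$.
\end{lemma}

\begin{proof}
By the diamagnetic and Sobolev inequalities, it suffices to treat $p=2$. Let $P=-i\nabla+\A^{[1]}$, let $v$ be a test function with $\|v\|_2=1$, and set $q=\|Pv\|_2$ and $f=\tanh x_1$. The identities $i[P_1,f]=f'$ and $i[P_1,fP_2]=x_1f+f'P_2$ give
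\[
\int f'|v|^2\dx\x\leq2q,\qquad\int x_1f|v|^2\dx\x\leq q^2+q.
\]
As $f'+x_1f\geq f'+f^2=1$, we get $q^2+3q\geq1$, so $q\geq\frac14$.
\end{proof}

It follows that the quotient is large on discs away from the zeros of the field. Indeed, for any potential such that $|\nabla\B|\leq M$ on $D(\z,r)$ and $|\B(\z)|\geq4Mr$, Lemma \ref{straight} and \eqref{scaling} yield
\begin{equation}\label{far}
\lambda(D(\z,r),\A,p,h)\geq C^{-1}\Lambda_0(4Mr)=c\,(rh^{-\frac13})^{\frac2p}\Lambda_1(\gamma_0),
\end{equation}
with $c$ depending only on $p$, $M$ and $\gamma_0$. Near $\Gamma$ we straighten the field as follows.

\begin{lemma}\label{normal}
There are $r_0,C>0$ with the following property. Let $\z\in\Gamma$ and $\gamma=|\nabla\B(\z)|$, and arrange by a translation and a rotation that $\z=0$ and $\nabla\B(0)=(\gamma,0)$. Then $D(0,r_0)\subset\Omega$, and there is a diffeomorphism $\Phi$ on $D(0,r_0)$ satisfying \eqref{pullback} for $\A'=\gamma\A^{[1]}$, with $\Phi(0)=0$ and $\|d\Phi(\x)-\Id\|\leq C|\x|$.
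\end{lemma}

\begin{proof}
Near $0$, $\Gamma$ is a graph $x_1=g(x_2)$ with $g(0)=g'(0)=0$. With $t=x_1-g(x_2)$, Taylor's formula reads
\[
\int_{g(x_2)}^{x_1}\B(s,x_2)\dx s=\frac\gamma2t^2m(\x),\qquad m(\x)=\frac2\gamma\int_0^1(1-\tau)\,\partial_1\B(g(x_2)+\tau t,x_2)\dx\tau.
\]
Since $m(0)=1$, the map $\Phi(\x)=(t\sqrt{m(\x)},x_2)$ is smooth near $0$, and $d\Phi(0)=\Id$. Differentiating the first identity in $x_1$ gives $\B=\gamma\Phi_1\partial_1\Phi_1=\gamma\Phi_1\det d\Phi$. The constants are uniform in $\z$ because $\Gamma$ is compact and $\gamma\geq\gamma_0$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{theo2}]
Let $r=h^{1/6}$ and $\A'=\gamma_0\A^{[1]}$. By Lemma \ref{positive} and \eqref{scaling} for $p=2$, every test function satisfies $ch^{4/3}\|\psi\|_2^2\leq\cQ_{h,\A'}(\psi)$. As in Section \ref{up0}, Lemma \ref{shrink} then provides a test function $v$, with support of diameter less than $r$, such that
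\[
\cR_{h,\A'}(v)\leq(1+Ch^{\frac23}r^{-2})(1+h)\Lambda_1(\gamma_0)\leq(1+Ch^{\frac13})\Lambda_1(\gamma_0).
\]
A point $\y\in\supp v$ with $|y_1|\geq4r$ would contradict \eqref{far} for $\A'$ and $M=\gamma_0$, because $rh^{-1/3}\to\infty$. After a translation in $y_2$, we thus have $\supp v\subset D(0,5r)$.

Take $\Phi$ from Lemma \ref{normal}, at a point where $\gamma=\gamma_0$. The bound \eqref{compare} would cost $\mathcal O(r)$, but a symmetry reduces this to $\mathcal O(r^2)$. Set $v_+=v$ and $v_-(\y)=\overline{v(-\y)}$. Since $\A'$ is even, $P'v_-(\y)=\overline{(P'v)(-\y)}$. As $G$ is real and symmetric, \eqref{change} becomes
\begin{align*}
\cQ_{h,\A}(Tv_\pm)&=\int G(\pm\y)P'v\cdot\overline{P'v}\dx\y=\big(1\pm\alpha+\mathcal O(r^2)\big)\cQ_{h,\A'}(v),\\
\|Tv_\pm\|_p^p&=\int J(\pm\y)|v|^p\dx\y=\big(1\pm\beta+\mathcal O(r^2)\big)\|v\|_p^p.
\end{align*}
Here we have expanded $G$ and $J$ at $0$, where $G=\Id$ and $J=1$; the real numbers $\alpha,\beta=\mathcal O(r)$ come from the linear terms. Consequently
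\[
\cR_{h,\A}(Tv_\pm)=\big(1\pm(\alpha-\tfrac2p\beta)+\mathcal O(r^2)\big)\cR_{h,\A'}(v).
\]
For one of the two signs, the factor is at most $1+Cr^2=1+Ch^{1/3}$.
\end{proof}

\section{Lower bounds}\label{Lower}

\subsection{Non-vanishing magnetic field}

\subsubsection{The lower bound of Theorem \ref{theo1}}\label{low0}
Let $r=h^{1/3}$, let $\psi$ be a test function on $\Omega$, and let $\varphi$ be given by Lemma \ref{shrink}. Pick $\z\in\supp\varphi$. Then $\supp\varphi\subset D(\z,r)$ and $\B(\z)\geq b_0$, so Lemma \ref{straight} applies with $\delta\leq Cr$. (The disc may leave $\Omega$, since $\A$ has been extended.) By \eqref{comm} we have $b_0h\|\psi\|_2^2\leq\cQ_{h,\A}(\psi)$, and so
\[
\Lambda_0(b_0)\leq(1+Cr)\cR_{h,\A}(\varphi)\leq(1+Cr)(1+Chr^{-2})\cR_{h,\A}(\psi)\leq(1+Ch^{\frac13})\cR_{h,\A}(\psi).
\]
The position of the minimum of $\B$ has not been used. Theorem \ref{theo1} is proved.\qed

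\subsubsection{Application to the localization: proof of Theorem \ref{loc}}
Write $\lambda=\lambda(\Omega,\A,p,h)$ and $U=\Omega\cap\{d>\eps/2\}$, which we may assume non-empty. Since $\min_{\overline U}\B>b_0$, the upper bound of Theorem \ref{theo1} for $\Omega$ and the lower bound for $U$ give $\eta\in(0,1)$, independent of $h$, such that
\[
\lambda\leq(1-\eta)\lambda(U,\A,p,h).
\]
Let $\psi$ solve \eqref{NLS}, and set
\[
w=e^{ah^{-1/2}(d-\eps)_+}-1,\qquad a=\tfrac12\sqrt{\eta b_0}.
\]
Then $w\psi\in\sH^1_0(U)$ and $|\nabla w|\leq ah^{-1/2}(1+w)$. By \eqref{NLS} and H\"older's inequality,
\[
\Re\langle P\psi,P(w^2\psi)\rangle=\lambda\int|w\psi|^2|\psi|^{p-2}\dx\x\leq\lambda\|w\psi\|_p^2\leq(1-\eta)\cQ_{h,\A}(w\psi).
\]
With \eqref{comm} and \eqref{IMS}, this gives
\[
\eta b_0h\|w\psi\|_2^2\leq\eta\,\cQ_{h,\A}(w\psi)\leq a^2h\|(1+w)\psi\|_2^2,
\]
that is, $\|w\psi\|_2\leq\frac12\|(1+w)\psi\|_2$. Hence $\|(1+w)\psi\|_2\leq2\|\psi\|_2\leq C$. Let $u\in\sH^1(\R^2)$ be the extension of $|\psi|$ by zero. We have shown that
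\begin{equation}\label{L2}
\|u\|_{\sL^2(\{d\geq3\eps/2\})}\leq C\sigma^2,\qquad\text{where }\sigma=e^{-a\eps h^{-1/2}/4}.
\end{equation}

To pass to $\sL^\infty$, we use Kato's inequality in the form
\begin{equation}\label{Kato}
-\Delta u\leq F:=h^{-2}\lambda u^{p-1}\quad\text{in }\mathcal D'(\R^2).
\end{equation}
It holds across $\partial\Omega$ without any regularity assumption. Indeed, let $0\leq\zeta\in\Cc(\R^2)$ and $u_\tau=(u^2+\tau^2)^{1/2}$, and test \eqref{NLS} against $\zeta\psi/u_\tau\in\sH^1_0(\Omega)$. The real part is
\[
\int\frac\zeta{u_\tau}\Big(|P\psi|^2-h^2\frac{u^2}{u_\tau^2}|\nabla u|^2\Big)\dx\x+h^2\int\frac u{u_\tau}\nabla u\cdot\nabla\zeta\dx\x=\lambda\int\zeta\frac{u^p}{u_\tau}\dx\x.
\]
The first integral is non-negative by the diamagnetic inequality, and $\tau\to0$ gives \eqref{Kato}.

Moreover $\|\nabla u\|_2^2\leq h^{-2}\lambda\leq Ch^{-1}$, so $\|F\|_2\leq Ch^{-(p+1)/2}$ by the Sobolev embedding. Green's formula, applied to mollifications of $u$, shows that for almost every $\x$
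\begin{align*}
u(\x)&\leq\frac1{\pi\sigma^2}\int_{D(\x,\sigma)}u\dx\y+\frac1{2\pi}\int_{D(\x,\sigma)}F(\y)\log\frac\sigma{|\x-\y|}\dx\y\\
&\leq C\sigma^{-1}\|u\|_{\sL^2(D(\x,\sigma))}+C\sigma\|F\|_2.
\end{align*}
Since $\sigma<\eps/2$ for small $h$, \eqref{L2} yields $u\leq C\sigma h^{-(p+1)/2}\leq Ce^{-ch^{-1/2}}$ almost everywhere on $\{d\geq2\eps\}$. Finally, $\|\psi\|_\infty\geq|\Omega|^{-1/p}$ because $\|\psi\|_p=1$.\qed

\subsection{Vanishing magnetic field}

\begin{proof}[Proof of the lower bound in Theorem \ref{theo2}]
Let $r=h^{2/9}$, and let $M$ bound $|\nabla\B|$ on a neighborhood of $\overline\Omega$. We claim that every test function $\varphi$ on $\Omega$ whose support has diameter less than $r$ satisfies
\[
\cR_{h,\A}(\varphi)\geq(1-Cr)\Lambda_1(\gamma_0).
\]
Pick $\z\in\supp\varphi$. If $|\B(\z)|\geq4Mr$, the claim follows from \eqref{far}, since $rh^{-1/3}\to\infty$. Suppose that $|\B(\z)|<4Mr$. The assumptions imply that $|\B|\geq c\,\dist(\cdot,\Gamma)$ on $\overline\Omega$, so $\supp\varphi\subset D(\z',Cr)$ for some $\z'\in\Gamma$. The claim then follows from Lemma \ref{normal} at $\z'$ and from \eqref{compare} with $\delta\leq Cr$, because $\Lambda_1(\gamma)\geq\Lambda_1(\gamma_0)$.

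By Lemma \ref{shrink}, every test function $\psi$ on $\Omega$ therefore satisfies
\begin{equation}\label{last}
(1-Ch^{\frac29})\Lambda_1(\gamma_0)\|\psi\|_p^2\leq\cQ_{h,\A}(\psi)+Kh^{\frac{14}9}\|\psi\|_2^2.
\end{equation}
This holds for each $p\geq2$. For $p=2$ we have $\Lambda_1(\gamma_0)=ch^{4/3}$, so \eqref{last} implies that $\|\psi\|_2^2\leq Ch^{-4/3}\cQ_{h,\A}(\psi)$. The right side of \eqref{last} is thus at most $(1+Ch^{2/9})\cQ_{h,\A}(\psi)$, and the lower bound follows for every $p\geq2$.
\end{proof}

\end{document}
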